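# Algebras without loops in the component quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the representation-infinite self-injective artin algebras all of whose Auslander–Reiten components are generalized standard. More generally, we classify those with rad^∞(M,M) = 0 for every indecomposable M. Over an algebraically closed field we also treat algebras that are not self-injective. The same condition forces linear growth, and all one-parameter families come from finitely many tame concealed or tubular quotients. This follows from a structure theorem for families of bricks over arbitrary algebras of polynomial growth.

## 1. Introduction

Algebras are basic artin algebras over a commutative artinian ring k. Modules are finitely generated right modules. A component of the Auslander–Reiten quiver Γ_A is *generalized standard* if rad^∞ vanishes on it, that is, if the component quiver Σ_A has no loop there. Call A *loop-finite* if rad^∞(M,M) = 0 for every indecomposable M. Thus

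Σ_A has no short cycles ⟹ Σ_A has no loops ⟹ A is loop-finite.

### Previous results

Karpicz [K] classified the representation-infinite self-injective algebras with no short cycles in Σ_A. His proof rests on work with Skowroński and Yamagata [KSY], which needs a family of quasi-tubes lying on no infinite short cycle. Skowroński and Yamagata [SY1, SY3] described the self-injective algebras with an *acyclic* generalized standard component. For generalized standard quasi-tubes, the known classifications need further hypotheses; see [JKS] and its introduction.

For general algebras over an algebraically closed field, Skowroński showed that the one-parameter families come from tame concealed and tubular quotients in two cases: cycle-finite algebras [S3], and strongly simply connected algebras of polynomial growth [S4]. Polynomial growth is also known under hypotheses excluding external short paths [JMS]. Homological consequences of all components being generalized standard are given in [MS2].

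### Results

Let B̂ be the repetitive category of B, with objects e_{m,i} and Nakayama automorphism ν. An automorphism of B̂ is *positive* if it never lowers m, *rigid* if it preserves m, and *strictly positive* if it is positive and not rigid. A *quasi-tube* is a component whose stable part is a stable tube.

**Theorem A.** *Let A be a connected self-injective artin algebra of infinite representation type.*

1. *A is loop-finite if and only if A ≅ B̂/(φν), where B is almost concealed canonical of Euclidean or tubular type, and either*
   - *φ is strictly positive, or*
   - *φ is rigid, fixes no object of B̂, and fixes no quasi-tube of B̂ containing a projective module.*
2. *All components of Γ_A are generalized standard if and only if A has such a presentation in which φ is strictly positive or B is tubular.*

In the next two theorems k is an algebraically closed field and A need not be self-injective. For tame A, let μ_A(d) be the least number of one-parameter families covering almost all indecomposables of dimension d. *Polynomial growth* means that μ_A is polynomially bounded.

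**Theorem B.** *Let A be of polynomial growth. For every one-parameter family of bricks, the quotient of A by the annihilator of the family is tame concealed or tubular. Only finitely many such quotients occur. In particular, A has infinitely many bricks of some dimension if and only if it has a tame concealed quotient.*

**Theorem C.** *Let A be loop-finite; for example, let all components of Γ_A be generalized standard. Then A has finitely many tame concealed or tubular quotients such that, in each dimension, almost every indecomposable is a module over one of them. Hence μ_A(d) ≤ cd for a constant c, and A is domestic if and only if it has no tubular quotient.*

To my knowledge these theorems are new outside the special cases above. The proof of Theorem A does not use the classification of self-injective algebras of polynomial growth over algebraically closed fields stated in [S5].

Tameness would not suffice in Theorem B. Take an arrow b: 1 → 2 with loops α at 1 and β at 2, subject to α² = β² = 0. The band αbβb⁻¹ gives a family of bricks, but there is no tame concealed quotient.

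## 2. Preliminaries

Write ℓ for length over k and hom = ℓ Hom. "Almost all" means all but finitely many. Loop-finiteness passes to quotient algebras. We use three elementary facts.

**(F1)** For given X and Y, radⁿ(X,Y) = rad^∞(X,Y) for large n. So if X is indecomposable, a map in rad^∞(X,Y) is the source map X → E followed by a map in rad^∞(E,Y). The dual statement also holds. A non-invertible map between indecomposables that is not in rad^∞ yields a path in Γ_A.

**(F2)** If a simple module S occurs in infinitely many indecomposables, the map P(S) → S → I(S) lies in rad^∞. Indeed, it factors through every nonzero map P(S) → M. For each n, only finitely many indecomposables M have Hom(P(S),M) ≠ radⁿ(P(S),M).

**(F3)** Let E ≅ τE have minimal projective presentation p: P₁ → P₀. The kernel and cokernel of Hom(p,X) are Hom(E,X) and D Hom(X,E). Hence

θ_E(X) := hom(E,X) − hom(X,E) = hom(P₀,X) − hom(P₁,X)

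is additive on exact sequences. For an infinite set of such modules E_y, the category

𝒲 = {X : Hom(E_y,X) = 0 = Hom(X,E_y) for almost all y}

is therefore closed under kernels, cokernels and extensions.

Label the vertices of ℤA_∞ by intervals [a,b] with a ≤ b. *Rays* consist of arrows [a,b] → [a,b+1], and *corays* consist of arrows [a,b] → [a+1,b]. In a tube of rank r we identify [a,b] with [a+r,b+r]. Put [b+1,b] = 0.

**Lemma 2.1.** *A loop-finite algebra has no regular component of type ℤA_∞.*

*Proof.* Let h = ℓ rad^∞. By (F1), an almost split sequence 0 → X → E → Z → 0 gives h(E,−) ≥ h(X,−) + h(Z,−), and likewise in the second variable. Summing over meshes gives

$$0=h([a,b],[a,b])\ge\sum_{a\le i,j\le b}h([i,i],[j,j]).$$

So rad^∞ vanishes between quasi-simple modules. There are no paths from [i,i] to [j,j] for j < i, so Hom([i,i],[j,j]) = 0 in that case.

For j > i, every map [i,i] → [j,j] extends along the entire ray of [i,i]. To see this, note that a map [a,b] → [j,j] extends to [a,b+1] unless b = j. When b = j, the only obstruction is a map factoring through the coray epimorphism [i,j] → [j,j], which vanishes on [i,i]. Hence all these maps lie in rad^∞ and vanish too.

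Thus the quasi-simples are pairwise orthogonal. Each [c,d] embeds in [c,d′] for d′ ≥ d. Moreover Hom([i,i],[c,d]) = 0 for i ≠ c: by orthogonality, a nonzero map would land in [c,i] and split the epimorphism [c,i] → [i,i]. Since [1,b] is filtered by the [i,i] with i ≥ 1, we get Hom([1,b],[0,d]) = 0.

So M = [1,1] ⊕ … ⊕ [1,n] satisfies Hom(M,τM) = 0 for every n. This is impossible, because such a module has at most rank K₀(A) non-isomorphic indecomposable summands (Skowroński's lemma, [ASS, VIII.5.3]). ∎

The next lemma goes back to Skowroński [S2, §4]. We prove the form needed here.

**Lemma 2.2.** *A representation-infinite loop-finite algebra has a tame concealed quotient.*

*Proof.* We may assume that all proper quotients of A are representation-finite. For a right ideal N, let ℱ_N be the set of indecomposables M admitting f ∈ rad^∞(M,A) with f(M) ⊄ N.

By (F1), for each n we can write f = Σ g_i h_i, where g_i ∈ rad^∞ and h_i is a composite of n irreducible maps between indecomposables. Some term has image not contained in N, and its path stays in ℱ_N. By the Harada–Sai lemma, ℱ_N is empty or infinite.

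Loop-finiteness gives M·f(M) = 0, since x ↦ m f(x) lies in rad^∞(M,M) for each m ∈ M.

First take N = soc A_A and M ∈ ℱ_N. With 𝔞 = Af(M), the nonzero ideal 𝔞·rad A annihilates M. This ideal depends only on 𝔞 + N. The representation-finite algebra A/N has finitely many ideals, since each is an intersection of annihilators of indecomposables. Thus ℱ_N consists of modules over finitely many proper quotients, so it is empty. All maps in rad^∞(−,A) therefore land in soc A.

Now take N = 0 and M ∈ ℱ₀. Choose a projection π of soc A onto a simple module S with πf ≠ 0. Then πf = Σ(πg_i)h_i lies in radⁿ for all n, so loop-finiteness gives Hom(S,M) = 0. Hence the S-isotypic component of soc A annihilates M. As before, ℱ₀ is empty.

It follows that radⁿ(A,A) = 0 for some n, and so radⁿ(−,A) = 0. Only finitely many indecomposables map nontrivially to A, so almost all have injective dimension at most one. Dually, almost all have projective dimension at most one. A connected representation-infinite algebra with both properties is concealed [S2, §3]. Lemma 2.1 excludes wild type. ∎

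## 3. Quasi-tubes

Let A be connected, self-injective and representation-infinite. Write sHom for homomorphisms modulo projectives. The Nakayama functor ν is exact and preserves ℓ. We have τ = νΩ² and

Ext¹(X,Y) ≅ D sHom(Y,τX) ≅ D sHom(τ⁻¹Y,X).

A nonzero map, in either direction, between a simple module and a nonprojective indecomposable does not factor through a projective.

Let 𝒯 be a quasi-tube of rank r, and let Π be the sum of its projective modules. Its almost split sequences are

0 → [a,b] → [a,b+1] ⊕ [a+1,b] ⊕ P → [a+1,b+1] → 0, with P ∈ add Π.

Knitting forwards from a ray, or backwards from a coray, we may choose irreducible maps satisfying these mesh relations. This has the following consequences.

**(T1)** For a < c ≤ b+1 ≤ d, pasting meshes gives a triangle

[a,b] → [a,d] ⊕ [c,b] → [c,d] → Ω⁻¹[a,b]

in the stable category.

**(T2)** Let f ∈ rad^∞([a,b],W) and d ≥ b. Then f = f′ι + f″u, where ι: [a,b] → [a,d] is the ray map, u maps into add Π, and f′, f″ ∈ rad^∞. The dual statement holds along corays.

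It suffices to treat d = b+1, by induction on b−a. Factor f through the source map. Extend its component on [a+1,b] to [a+1,b+1] by induction, and apply the mesh relation.

**(T3)** If W is indecomposable and lies in neither 𝒯 nor Ω⁻¹𝒯, then sHom(−,W) takes the almost split triangles of 𝒯 to short exact sequences. Hence

ℓ sHom([a,b],W) = Σ_{a≤i≤b} ℓ sHom([i,i],W).

The dual formula for sHom(W,−) holds if W lies in neither 𝒯 nor Ω𝒯.

**(T4)** If M, N ∈ 𝒯 have quasi-length greater than r, then sHom(M,N) ≠ 0.

Write M = [a,b] and N = [c,d] with a < c ≤ b < d. Let (u,v) be the first map in (T1). Both u and v are stably nonzero, since their cones are indecomposable by (T1). If sHom(M,N) = 0, then (u,0) = (u,v)s for some endomorphism s of M. A nilpotent s forces u = 0, and an invertible s forces v = 0.

**Lemma 3.1.** *If A is loop-finite, then 𝒯 is generalized standard, and soc P ∉ 𝒯 for each projective P ∈ 𝒯.*

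*Proof.* By (F1) it suffices to consider the nonprojective modules of 𝒯. On these, let 𝔯 = rad^∞, and let 𝔭 be the ideal of maps factoring through add Π. The ideal 𝔭 is nilpotent because rad End(Π) is.

Suppose 𝔯 ≠ 0. Then 𝔯/(𝔯𝔭 + 𝔭𝔯) is nonzero at some pair (X,Y). By (T2), it stays nonzero when X moves forwards along its ray and Y moves backwards along its coray. This ray and coray meet in a module M. Then rad^∞(M,M) ≠ 0, a contradiction.

If soc P = Ω(P/soc P) lies in 𝒯, then Ω preserves the stable part of 𝒯. So does ν, and νP ∈ 𝒯. An infinite sectional path starts at P, and composites along sectional paths are nonzero. So (F2) gives rad^∞(P,νP) ≠ 0, a contradiction. ∎

## 4. Recovering a self-injective algebra

In this section A is connected, self-injective, representation-infinite and loop-finite. Fix a tame concealed quotient C, with preprojective component 𝒫 and tubes ℛ_x.

Recall that there are infinitely many tubes. They are pairwise orthogonal and faithful over C, and almost all are homogeneous. Each add ℛ_x is a uniserial category. Every preprojective module maps nontrivially to every tube, and every tube maps nontrivially to every preinjective module.

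For an A-module X, let X_C be its largest submodule that is a C-module, and X^C its largest such quotient.

### The tubes of C inside Γ_A

**Lemma 4.1.** *Each ℛ_x lies in a generalized standard quasi-tube 𝒯_x of Γ_A. For x ≠ y we have 𝒯_x ≠ 𝒯_y and sHom(𝒯_x,𝒯_y) = 0. For almost all x, 𝒯_x = ℛ_x.*

*Proof.* Let X → X′ be irreducible in ℛ_x. There is M ∈ ℛ_x with an epimorphism M → X and a monomorphism X′ → M. The resulting endomorphism of M is nonzero, so none of the three maps lies in rad_A^∞. Hence ℛ_x lies in one component of Γ_A, and that component contains an oriented cycle.

Paths through a projective P can be rerouted through a summand of rad P/soc P. So the stable part is connected, infinite, and contains an oriented cycle. Such a stable component is a tube [Z, HPR]. Lemma 3.1 now applies.

Let x ≠ y, and take long modules M ∈ ℛ_x and N ∈ ℛ_y. Then Hom(M,N) = 0, so 𝒯_x ≠ 𝒯_y by (T4). Also N ∉ Ω⁻¹𝒯_x, since otherwise (T4) would give sHom(M,N) ≅ D sHom(ΩN,τM) ≠ 0. Thus (T3) applies in both variables. It gives stable orthogonality first for the mouths, and then for the whole tubes.

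Almost all 𝒯_x contain no projective. In such a tube, each module is a subquotient of every sufficiently long module, and is therefore a C-module. Hence 𝒯_x = ℛ_x. ∎

Let E_y run through the mouth modules of the homogeneous tubes with 𝒯_y = ℛ_y. Define 𝒲 and θ_y by (F3).

The category 𝒲 contains every simple module that is not a C-module. Also Hom(𝒲,𝒫) = 0, since a nonzero submodule of a preprojective module maps nontrivially to every E_y.

Finally, **𝒯_x ⊂ 𝒲.** If X ∈ 𝒯_x received nonzero maps from infinitely many E_y, then X_C would have a preinjective summand. This would give rad^∞(ℛ_x,X) ≠ 0, contradicting Lemma 4.1. The other vanishing is dual.

### Construction of B

Let Π_x be the sum of the projectives in 𝒯_x. Put

𝒯_x⁺ = {X ∈ 𝒯_x : Hom(X,Π_x) = 0},  B_x = A/ann 𝒯_x⁺.

No summand of soc Π_x is a composition factor of a module in 𝒯_x⁺. So no B_x-module maps nontrivially to Π_x. Choose a full coray 𝒞_x = {[a,v] : a ≤ v} of 𝒯_x containing infinitely many modules of ℛ_x.

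**Lemma 4.2.**

1. *𝒯_x⁺ contains ℛ_x, 𝒞_x, and all simple modules of 𝒯_x. Each module of 𝒯_x⁺ embeds in infinitely many modules of 𝒞_x.*
2. *A simple quotient S of a module in 𝒯_x is a B_x-module. If S is not a C-module, it determines x.*
3. *Let X ∉ 𝒯_x be indecomposable and Y ∈ 𝒞_x. Suppose no nonzero map X → Y factors through add Π_x. Then every map X → Y factors through the projection of X onto the preprojective part of X^C.*

*Proof.* (1) Since 𝒯_x is generalized standard, a module of 𝒯_x lies in 𝒯_x⁺ exactly when its injective hull has no summand in 𝒯_x.

Let S be a simple submodule of Π_x. It is not a C-module, since Π_x ∈ 𝒲 and the E_y are sincere over C. It is not in 𝒯_x, by Lemma 3.1. This settles ℛ_x and the simple modules. By (T2), a map from S to a module of 𝒞_x factors, modulo projectives, through a C-module. It is therefore zero, which settles 𝒞_x.

For X ∈ 𝒯_x⁺, (T2) shows that the injective hull factors through every ray map starting at X. These maps are thus injective. The ray meets 𝒞_x infinitely often.

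(2) We may assume that the module is nonprojective, so that its map onto S is stably nonzero. If S ∈ 𝒯_x, use (1). Otherwise (T2) gives a nonzero map to S from a module of 𝒞_x. In both cases S is a B_x-module.

Suppose S is not a C-module. If S lay in neither 𝒯_x nor Ω⁻¹𝒯_x, then (T3), applied to long modules of ℛ_x, would give sHom(𝒯_x,S) = 0. So 𝒯_x contains S or P(S). If S were a quotient of modules in two different quasi-tubes, one of them would therefore contain S. This contradicts their stable orthogonality.

(3) By (T2), a map X → Y factors as X → X^C → M → Y, with M ∈ ℛ_x arbitrarily far up the coray. Preinjective summands of X^C, and summands in other tubes, map to zero in M. For a summand R ∈ ℛ_x, the composite lies in radⁿ(R,Y) with n arbitrarily large, and so vanishes. ∎

By (1), C is a quotient of B_x. Each nonzero e_jB_x is indecomposable and cogenerated by 𝒞_x, and (e_jB_x)^C = e_jC. By (3), either e_jB_x = e_jC or e_jB_x ∈ 𝒯_x⁺. The second alternative is impossible for a vertex j of C, because e_jB_x then maps nontrivially to every E_y.

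Define

I = ⋂_x ann 𝒯_x⁺,  B = A/I.

Call a vertex of B *new* if it is not a vertex of C. By (2), a new vertex belongs to exactly one B_x. Hence:

- if j is a vertex of C, then e_jB = e_jC;
- if j is new, then e_jB = e_jB_x ∈ 𝒯_x⁺ for a unique x.

In particular, a B-module whose top is a B_x-module is itself a B_x-module. By (2), the B-modules in 𝒯_x are therefore exactly those of 𝒯_x⁺. Put 𝒴 = add(𝒫 ∪ ⋃𝒯_x⁺). It contains B.

**Lemma 4.3.** *An indecomposable B-module with a nonzero map to 𝒴 lies in 𝒴. Moreover Hom(DB,𝒴) = 0, and B is almost concealed canonical.*

*Proof.* First, the hypothesis on add Π_x in Lemma 4.2(3) holds for every B-module X. Let P be an indecomposable summand of Π_x, with socle S_j. The image of X in P lies in D(Be_j). For each vertex i of B_x we have e_iBe_j = e_iB_xe_j = 0. So D(Be_j) has no composition factor in common with a module of 𝒞_x.

Next, let X be an indecomposable B-module. By the description of the projectives, X/X_C has only new composition factors, and X_C → X^C is onto. For new j we have rad(e_jB) ∈ 𝒲, so Ext¹_B(S_j,𝒫) = 0. A preprojective summand of X_C therefore splits off X. Thus:

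(∗) If X ∉ 𝒫, then neither X_C nor X^C has a preprojective summand.

If Hom(X,𝒴) ≠ 0, then Hom(X,𝒞_x) ≠ 0 for some x. Either X ∈ 𝒯_x⁺, or Lemma 4.2(3) and (∗) give X ∈ 𝒫. No indecomposable of 𝒴 is injective over B, by Lemma 4.2(1). This proves the first two assertions.

By (∗), a map from 𝒫 to an indecomposable B-module outside 𝒫 factors through a regular C-module. By (T2), a map from 𝒯_x⁺ to an indecomposable B-module outside 𝒯_x⁺ factors through arbitrarily long modules of 𝒞_x. Neither kind of map is irreducible.

Together with the first assertion, this shows that 𝒫 and each 𝒯_x⁺ are unions of components of Γ_B. Each 𝒯_x⁺ is generalized standard, and is connected by Lemma 4.2(1). It has an oriented cycle and no injective, so it is a ray tube, possibly stable [Li].

These tubes are pairwise orthogonal by Lemma 4.2(3) and (∗). They form a sincere family. By what we have proved, they separate 𝒫 from the remaining indecomposables. An algebra with a separating family of ray tubes is almost concealed canonical ([LS1]; for artin algebras see [MS1, KSY]). ∎

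### The annihilator of I

Let e be the sum of the e_j over the vertices of B. Let L = {a ∈ A : aI = 0}. This is the largest B-submodule of A ≅ DA, so L ≅ DB. Since Hom(DB,B) = 0, we have L ⊂ Ie.

**Proposition 4.4.** *L = Ie.*

*Proof.* **Step 1: Ext¹_A(B,Y) = 0 for Y ∈ 𝒯_x⁺.**

For the summands e_jC, use τ⁻¹Y ∈ 𝒲 and Hom(𝒲,𝒫) = 0. For summands in other quasi-tubes, use Lemma 4.1.

Suppose e_jB ∈ 𝒯_x⁺. The additive closure of a generalized standard component is closed under extensions [SZ]. So an extension of e_jB by Y lies in add 𝒯_x. It has no nonzero map to Π_x. It is therefore a B-module, and the extension splits.

**Step 2: Le_j = Ie_j for every new j.**

Write τ_A(e_jB) = [a,b] in 𝒯_x, and choose d > b with [a,d] ∈ 𝒞_x. By (T1) there is a triangle

$$\tau_A(e_jB)\longrightarrow[a,d]\xrightarrow{\ g\ }[b+1,d]\longrightarrow\nu\Omega(e_jB).$$

The kernel K of g lies in 𝒲 ∩ 𝒴, so its summands lie in the tubes 𝒯_z⁺. By Step 1,

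sHom(K,τ_A(e_jB)) ≅ D Ext¹_A(e_jB,K) = 0.

Hence the inclusion K → [a,d] factors through a projective A-module. It then factors through the largest B-submodule of that projective, which is injective over B. Lemma 4.3 gives K = 0.

Consequently νΩ(e_jB) = ν(e_jI) is a summand of Coker g, and so is a B-module. It embeds in ν(e_jA) = D(Ae_j), and hence in D(Be_j). Thus ℓ(e_jI) ≤ ℓ(Be_j). Since ℓ(Ae_j) = ℓ(e_jA), we obtain

ℓ(Ie_j) = ℓ(e_jB) + ℓ(e_jI) − ℓ(Be_j) ≤ ℓ(e_jB) = ℓ(Le_j).

**Step 3: N := IeA/L is zero.**

The module N is generated by Ne. By Step 2 its top is a C-module, so it suffices to prove N^C = 0.

Let Y be a regular C-module. By Step 1, Hom_A(I,Y) = Ext¹_A(B,Y) = 0. No composition factor S of I/IeA is a B-module. For such S, Lemma 4.2(2) gives

Ext¹_A(S,Y) ≅ D sHom(τ⁻¹Y,S) = 0.

So maps IeA → Y extend to I, and Hom(N,Y) = 0. Thus N^C is preinjective.

For almost all y we have

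θ_y(A) = 0,  θ_y(B) = −ℓ(E_y),  θ_y(DB) = ℓ(E_y),  θ_y(I/IeA) = 0.

Hence θ_y(N) = 0. Since Hom(N,E_y) = 0, also Hom(E_y,N) = 0, and so Ext¹_A(N,E_y) = 0. But D Hom(E_y,N^C) = Ext¹_C(N^C,E_y) embeds in this group. The preinjective module N^C is therefore zero. ∎

In particular IeI = 0, so eI lies in the right annihilator r(I). Since ℓ(eA) = ℓ(Ae), we have ℓ(eI) = ℓ(Ie) = ℓ(B) = ℓ(r(I)). Thus r(I) = eI.

We now apply the criterion of Skowroński and Yamagata ([SY1, Proposition 2.3], [SY2, Theorem 4.1], [SY3, Proposition 3.2]).

> Let A be self-injective and B = A/I. Suppose that the quiver of B is acyclic, that r(I) = eI, and that the Nakayama permutation of A fixes no vertex of B. Then A ≅ B̂/(φν) for a positive automorphism φ.

The quiver of B is acyclic by Lemma 4.3. Every simple B-module occurs in infinitely many indecomposables, so (F2) and loop-finiteness exclude a fixed vertex. Hence **A ≅ B̂/(φν) with φ positive.**

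If B were of wild type, Γ_A would have infinitely many components with stable part ℤA_∞ [LS2, KSY]. Almost all would be regular, contradicting Lemma 2.1. So B is of Euclidean or tubular type.

## 5. Proof of Theorem A

It remains to decide which φ occur. Let A = B̂/(g), where g = φν, φ is positive, and B is of Euclidean or tubular type. We use the known structure of mod B̂, recalled in [K, §4].

- All components are generalized standard. They are grouped into linearly ordered *blocks*, with no nonzero map from a later block to an earlier one.
- A block is a family of pairwise orthogonal quasi-tubes or a single acyclic component. Acyclic components occur exactly in Euclidean type, and each contains a projective.
- The dimension vector of an indecomposable determines its block. Automorphisms preserve the order of the blocks, and ν moves each block strictly forwards.
- The push-down functor F is dense and Γ_A = Γ_B̂/(g). Consequently rad_A^∞(FX,FY) = ⊕_i rad^∞(X,gⁱY).

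Some power of φ agrees on objects with ν^s, where s = 0 if φ is rigid and s > 0 otherwise. So a rigid φ fixes every block, while a strictly positive φ moves every block strictly forwards.

For nonprojective indecomposable X, the module ΩX lies in an earlier block than X. Indeed, sHom(ΩX,τX) ≠ 0. The only other possibility is thus that Ω fixes the stable component of X, and then ν would fix it too.

Write PHom for the maps factoring through projectives. If the block of Y is not earlier than that of X, then

Hom(X,νY) ≅ D PHom(Y,X).  (5.1)

To see this, note that sHom(X,νY) ≅ D sHom(Y,ΩX) = 0. Let P → Y → Q be the projective cover followed by the injective hull. Then PHom(X,νY) is isomorphic to the image of Hom(X,νP) → Hom(X,νQ). This is dual to the image of Hom(Q,X) → Hom(P,X), which is isomorphic to PHom(Y,X).

Let X and Y lie in one component. Only the terms with i ≥ 1 contribute to rad_A^∞(FX,FY). Applying (5.1) to φⁱν^{i−1}Y gives

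$$\operatorname{rad}_A^\infty(FX,FY)\cong\begin{cases}0&\text{if }\varphi\text{ is strictly positive},\\ D\operatorname{PHom}(\varphi Y,X)&\text{if }\varphi\text{ is rigid}.\end{cases}\tag{5.2}$$

This settles the strictly positive case. Let φ be rigid.

A nonzero composite φY → P → X, with P indecomposable projective, forces all three modules into one component, which φ then fixes. Conversely, if φ fixes the component of P, then X = P and Y = φ⁻¹P make (5.2) nonzero. So all components of Γ_A are generalized standard exactly when φ fixes no component containing a projective. This is impossible in Euclidean type, and part (2) follows.

For part (1), suppose φX → P → X is nonzero in an acyclic component. A power of φ fixes P, and the component is connected and locally finite. Hence the φ-orbit of X is finite. Acyclicity forces φX ≅ P ≅ X, so φ fixes an object. Conversely, a fixed object violates loop-finiteness by (5.2).

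Finally, suppose φ fixes a quasi-tube containing a projective P. Choose X on the ray from P/soc P such that φX lies on the coray to rad P. The sectional paths give nonzero maps u: φX → P and v: P → X.

The image of v is a nonprojective indecomposable in the same block. So Ker v = Ω(Im v) lies in an earlier block, and u cannot factor through it. Thus vu ≠ 0, and A is not loop-finite. This proves part (1). ∎

## 6. Proof of Theorem B

From now on k is an algebraically closed field. We use Crawley-Boevey's theorem [CB] in the following form.

> For tame A and each d, almost all indecomposables of dimension at most d have the form ℰ/(t−y)ⁿℰ. Here ℰ belongs to a finite list of k[U]–A-bimodules, each free of finite rank over k[U] for an open set U ⊂ 𝔸¹, and y ∈ U. Tensoring with ℰ preserves indecomposability, non-isomorphism and almost split sequences.

We call such an ℰ a *family* and put E_y = ℰ/(t−y)ℰ. Thus τE_y ≅ E_y. We identify families that share infinitely many, and hence almost all, of the E_y.

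Let A be of polynomial growth, and let infinitely many E_y be bricks. Replace A by Λ = A/ann ℰ. After shrinking U, all E_y are bricks and θ = θ_{E_y} is independent of y.

We shall embed Λ in the endomorphism algebra of a tilting bundle, and then use polynomial growth to prove equality.

Call X *semistable* if θ(X) = 0 and θ ≥ 0 on all its quotients. Semistable modules form an abelian length category. Each E_y is simple in it, because θ > 0 on its proper nonzero quotients; this observation is in [CKW]. So the E_y are pairwise orthogonal, and each semistable module is orthogonal to almost all of them. Conversely, such orthogonality implies semistability. The semistable modules therefore form the category 𝒲 of (F3).

Any infinite set of the E_z is faithful. So Λ embeds in a sum of modules E_z with z ≠ y, and Hom(E_y,Λ) = 0. Hence

id E_y ≤ 1  and  Ext¹_Λ(X,E_y) ≅ D Hom(E_y,X).  (6.1)

### Step 1. Completing the family

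We adapt Langton's semistable reduction [La]. Let x ∈ ℙ¹∖U, with local parameter t. Let p: P₁ → P₀ be the minimal presentation of one E_y. By orthogonality, Hom(p,G) is invertible for the generic fibre G of ℰ.

Among the Λ-stable 𝒪_x-lattices L ⊂ G, choose one minimizing

v(L) = ℓ Coker Hom(p,L).

For a Λ-submodule L′ with tL ⊂ L′ ⊂ L, the snake lemma gives v(L′) = v(L) + θ(L/L′). Since θ(L/tL) = 0, minimality shows that L/tL is semistable. Choose a composition series of L/tL in 𝒲.

These lattices and flags extend ℰ to a parabolic bundle on ℙ¹ with a Λ-action. Equivalently, they give a vector bundle on a weighted projective line 𝕏, whose weights are the lengths of the flags [GL, Le]. Let V be its dual. Then

Λ ⊂ Λ′ := End(V).

The functor Φ = RHom(V,−), with values in D^b(mod Λ), takes simple sheaves to simple objects of 𝒲. On torsion sheaves supported in U it is given by tensoring with ℰ. In particular Φ(k_y) = E_y.

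Let F be a vector bundle and y ∈ U. For large n we have Ext¹(V,F(ny)) = 0. Hence Ext¹(V,F) is a quotient of Φ(F(ny)/F), which is filtered by E_y. Since y is arbitrary,

Hom_Λ(Ext¹(V,F),𝒲) = 0.  (6.2)

### Step 2. V is tilting, and Λ′/Λ ∈ 𝒲

Fix y ∈ U such that E_y is not the image of a simple sheaf supported outside U. This excludes finitely many y. For a sheaf F, let K(F) be the total cohomology of the cone of

RHom_𝕏(F,k_y) → RHom_Λ(ΦF,E_y).

Computing Φ by a Čech complex makes K a k-linear functor with long exact sequences. Its values are finite-dimensional by (6.1).

For a simple sheaf F ≠ k_y, both sides vanish by (6.1). For F = k_y, both sides are k in degrees 0 and 1. The map is then an isomorphism, since ℰ/(t−y)²ℰ is indecomposable. So K vanishes on torsion sheaves.

For a line bundle ℒ, consider the pencil of maps ℒ → ℒ ⊗ 𝒪_{ℙ¹}(1). Every nonzero member is injective with torsion cokernel, so K takes it to an isomorphism. A pencil of square matrices of positive size over k has a singular member. Hence K(ℒ) = 0. Vector bundles are filtered by line bundles, so K(V) = 0.

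This says that RHom_Λ(−,E_y) vanishes on the cone of Λ → ΦV. The cohomology modules of that cone are Λ′/Λ and Ext¹(V,V). By (6.1), both lie in 𝒲. Now (6.2) gives Ext¹(V,V) = 0.

If ΦF = 0, then K(F) = 0 shows that F is torsion. Then F = 0, since Φ is exact and faithful on torsion sheaves. Thus V is a tilting bundle, and it induces an equivalence D^b(coh 𝕏) ≃ D^b(mod Λ′).

### Step 3. Φ is fully faithful on torsion sheaves

Fix a finite set Z ⊂ ℙ¹. Under Hom(V,−), the sheaves supported over Z are the finite-dimensional modules over

H = lim← End(V/V(−nZ)) = ∏_{x∈Z} H_x.

Each H_x is a hereditary order in a matrix algebra over k((t)), where t is a local parameter at x. Put R = k[[t]].

Let 𝒲_Z consist of the subquotients, taken in 𝒲, of these modules. It is an abelian category with an exact faithful functor to finite-dimensional vector spaces. It is therefore the category of finite-dimensional discrete modules over the profinite algebra Γ of natural endomorphisms of this functor, acting on the right. Restriction identifies Γ with a closed subalgebra of H. Simple H-modules remain simple over Γ. It suffices to prove Γ = H.

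*The codimension of Γ is finite.* The Γ-module Q_n = H/(Γ + tⁿH) lies in 𝒲. The natural map Λ′ → Q_n kills Λ, so its cokernel lies in 𝒲 by Step 2. This cokernel is also a quotient of

Coker(Λ′ → H/tⁿH) = Ext¹(V,V(−nZ)).

It vanishes by (6.2). Hence dim Q_n ≤ dim Λ′/Λ for all n. Since Γ is closed, it contains t^N H for some N.

*The corners of Γ are nodal.* For an idempotent ε, the algebra Δ = εΓε is complete, finite over a noetherian central subring, and has no minimal ideals. The module categories of its finite-dimensional quotients embed fully in mod Λ by tensor functors. These quotients are therefore of polynomial growth.

By Drozd's theorem ([D]; see [BD, §2]), such an algebra is wild unless it is *nodal*. Nodal means that Δ lies in a hereditary order Δ′ with the same radical, and that Δ′ ⊗_Δ S has length at most two over Δ for each simple S.

*Primitive idempotents.* If ε is primitive, then Δ = k + rad Δ′ and dim Δ′/rad Δ′ ≤ 2. So Δ is one of

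k[[s]],  k[[a,b]]/(ab),  k⟨⟨a,b⟩⟩/(a²,b²).

Modulo the cube of the radical, the last two become string algebras with exponentially many bands. Thus Δ ≅ k[[s]].

The algebra εHε is finite over Δ and lies in its quotient field, so εHε = Δ. Therefore a complete set of primitive orthogonal idempotents ε_i of Γ remains primitive in H, and ε_iΓε_i = ε_iHε_i ≅ R.

*Pairs of idempotents.* Suppose ε_iΓε_j ≠ ε_iHε_j. Then ε_i and ε_j belong to the same H_x. Write

ε_iHε_jHε_i = t^m R,  ε_iΓε_jΓε_i = tⁿR.

Here n > m, and m ≤ 1 because H_x is hereditary. If m = 0, both idempotents act nontrivially on one simple H-module. That module is simple over Γ, which forces n = 0. Hence m = 1 and n ≥ 2.

The corner Δ at ε_i + ε_j is then an order in M₂(k((t))). Its radical has off-diagonal entries t^aR and t^bR with a + b = n. For a hereditary order containing the diagonal idempotents, the corresponding sum is 1 or 2. Since Δ is nodal, n = 2, and

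$$\Delta\cong\begin{pmatrix}R&tR\\ tR&R\end{pmatrix}.$$

Grade Δ/t³M₂(R) by powers of t. Its graded modules in degrees 0, 1, 2 are the representations of the incidence algebra of the poset

{1,2} < {3,4} < {5,6}.

This algebra is pg-critical, so it is not of polynomial growth ([NS]; see also [ES, §6]). Forgetting the grading preserves indecomposability and identifies only shifts. Hence Δ/t³M₂(R) is not of polynomial growth, a contradiction. Therefore Γ = H.

### Step 4. Λ = Λ′

Otherwise Λ′/Λ has a simple quotient W in 𝒲. Put N = Hom_Λ(Λ′,W). The evaluation map N → W has nonzero kernel Hom_Λ(Λ′/Λ,W).

For almost all y, adjunction gives

Hom_{Λ′}(E_y,N) = 0,  Ext¹_{Λ′}(E_y,N) ⊂ Ext¹_Λ(E_y,W) = 0.

So the complex on 𝕏 corresponding to N has torsion cohomology. Since N is a module, N = ΦF₀ for a torsion sheaf F₀.

Let S ⊂ F₀ be simple. By adjunction, ΦS → N → W is nonzero. It is an isomorphism, because both ends are simple in 𝒲. For every torsion sheaf F, the composite

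Hom(F,S) ↪ Hom(F,F₀) ≅ Hom_Λ(ΦF,W) ≅ Hom_Λ(ΦF,ΦS)

is bijective by Step 3. Thus F₀ = S and evaluation is injective, a contradiction.

So Λ is the endomorphism algebra of a tilting bundle on a weighted projective line. Such an algebra is tame concealed, tubular or wild [LM]. Since Λ is tame, the first assertion of Theorem B follows.

### Step 5. Finiteness

A tame concealed or tubular quotient Λ of A has a faithful family of bricks whose dimension is bounded in terms of its Cartan matrix. Use the minimal positive radical vector in the concealed case. In the tubular case, use the slope given by the sum of the two extremal radical vectors.

Since dim Λ ≤ dim A, only finitely many Cartan matrices occur. So Λ = A/ann ℰ for one of the finitely many families ℰ of bounded rank.

The last assertion of Theorem B follows because every tubular algebra has a tame concealed quotient. ∎

## 7. Proof of Theorem C

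Let A be loop-finite. If A were wild, there would be a faithful exact functor from mod k[a,b]/(a,b)² to mod A preserving indecomposability. Such a functor takes rad^∞ into rad^∞. But k[a,b]/(a,b)² is not loop-finite, by Lemma 2.2. So A is tame.

A stable tube in which rad^∞(M,M) = 0 for every M has bricks on its mouth [S1, Corollary 5.3]. Hence every family of A is a family of bricks.

We count these families using generic projective presentations, following Plamondon [P]. Almost all E_y in a given family have minimal presentations with the same terms (P₁,P₀). The orbit of such a presentation in Hom(P₁,P₀) has codimension

dim Hom(E_y,τE_y) = 1.

The union of these infinitely many orbits is constructible, and is therefore dense. Two families with the same pair (P₁,P₀) thus share a dense set of presentations. Finitely many orbits of codimension one are not dense, so the families share infinitely many modules and coincide.

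If dim E_y ≤ d, then P₀ and P₁ have O(d) indecomposable summands. The number of possible pairs is polynomial in d. Hence A is of polynomial growth.

By Theorem B, every family is defined over one of finitely many tame concealed or tubular quotients. Tame concealed algebras are domestic. Tubular algebras are non-domestic and satisfy μ(d) = O(d) [R, §5]. The remaining assertions follow. ∎
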